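\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\size}[1]{\lVert #1\rVert}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Counting incommensurable lattices]{Counting incommensurable
lattices in Baumslag--Solitar complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_{m,n}$ be the Baumslag--Solitar complex. For all $m$ and $n$ we
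determine how the number of commensurability classes of torsion-free
lattices in $\Aut(X_{m,n})$ grows with the covolume. For abstract
commensurability there is either one class, or exponential growth, or
factorial growth. For commensurability up to conjugacy we find the
exact exponent. We also determine when all uniform lattices, with
torsion allowed, are commensurable, when they are all virtually
torsion-free, and when non-uniform lattices exist.
\end{abstract}

\maketitle

\section{Introduction}

The Baumslag--Solitar group $BS(m,n)$ is a uniform lattice in the
automorphism group of a locally finite $2$--complex $X_{m,n}$, a
subdivision of its Cayley complex. This paper is about how many other
lattices there are. Two lattices are \emph{abstractly commensurable}
if they have isomorphic finite index subgroups, and \emph{commensurable
up to conjugacy} if they have conjugate ones. Throughout, $m,n\ge1$ and
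\[ k=\gcd(m,n),\qquad m=ka,\qquad n=kb. \]

In the automorphism group of a locally finite tree there is at most
one class of uniform lattices, in either sense \cite{BK}. Forester
\cite[Theorems 1.1 and 1.2]{F} discovered that $\Aut(X_{k,kb})$ has at
least two abstract classes when $\gcd(k,b)\neq1$, and in some further
cases. He asked which groups $\Aut(X_{m,n})$ contain incommensurable
lattices. Verma \cite{V} settled this for torsion-free lattices. They
fall into infinitely many abstract classes if
\begin{equation}\tag{$*$}\label{star}
\text{some prime } p\le k \text{ divides } ab,
\end{equation}
and otherwise they are all commensurable up to conjugacy.

Our main result counts the classes. Consider the torsion-free lattices
with at most $N$ orbits of vertices in $X_{m,n}$; the number of orbits
is the covolume, suitably normalized. Let $\cA(N)$ be the number of
their abstract commensurability classes, and $\cC(N)$ the number of
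their commensurability classes up to conjugacy. We write $\nu_p$ for
the $p$--adic valuation, and $f\asymp g$ if $f/g$ eventually lies
between two positive constants. All constants may depend on $m$ and $n$.

\begin{theorem}\label{main1}
Suppose that $m<n$ and that \eqref{star} holds.
\begin{enumerate}
\item $\log\cC(N)\sim(k-1)N\log N$.
\item If $m\nmid n$ then $\log\cA(N)\asymp N\log N$.
\item Suppose $m\mid n$, and let $S$ be the set of primes $p\mid b$
with $p^{\nu_p(b)+1}\le k$. If $b$ is not a prime power and $k$ is a
sum of elements of $S$, repetitions allowed, then
$\log\cA(N)\asymp N\log N$. Otherwise $\log\cA(N)\asymp N$.
\end{enumerate}
\end{theorem}

Since $X_{m,n}\cong X_{n,m}$, and \eqref{star} fails when $m=n$, this
covers every case with more than one class. In Forester's smallest
example $X_{2,4}$, the function $\cA(N)$ is exponential while
$\cC(N)=N^{(1+o(1))N}$. For $X_{k,6k}$ the growth of $\cA(N)$ is
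exponential when $k=2,3,5,7$ and factorial for all other $k>1$.

Next we remove the hypothesis of torsion-freeness from Verma's
classification. Passing to finite index is not enough, since her
thesis \cite{Vthesis} gives a uniform lattice in $\Aut(X_{8,16})$ that
is not virtually torsion-free. It turns out that such lattices exist
exactly when \eqref{star} holds.

\begin{theorem}\label{main2}
The following are equivalent:
\begin{enumerate}
\item no prime $p\le k$ divides $ab$;
\item all uniform lattices in $\Aut(X_{m,n})$ are commensurable up to
conjugacy;
\item the uniform lattices fall into finitely many abstract
commensurability classes;
\item every uniform lattice is virtually torsion-free.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main3}
The group $\Aut(X_{m,n})$ contains a non-uniform lattice if and only
if $k>1$. It contains two lattices that are not abstractly
commensurable if and only if $k>1$.
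\end{theorem}

These two theorems answer Question 9.1 of \cite{F}, both for uniform
and for arbitrary lattices. They also answer the second part of
Question 9.2, and Question 9.3 for $m\ne n$. Non-uniform lattices for
$m=n$ were already noted in \cite{F}.

\subsection*{Methods}
We describe lattices by graphs with a length function, following
\cite[Section 4]{F}. Lattices with torsion are treated in Section
\ref{sec:torsion}. To find a torsion-free subgroup we map onto a graph
of finite groups, after controlling the translation lengths of central
elements of the vertex groups. For $m=n$, virtual torsion-freeness
also follows from work of Shepherd and Woodhouse \cite{SW}.

Section \ref{sec:inv} attaches an integer, the \emph{excess}, to each
elliptic subgroup. Summing excesses gives a version of the vector
invariant of Casals-Ruiz, Kazachkov and Zakharov \cite{CKZ}, which
Verma \cite{V} used, up to scalars, as a commensurability invariant.
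Factorial growth requires more: we use the inclusions among the
subgroups of positive excess. The lower bounds, in Sections
\ref{sec:main} and \ref{sec:further}, encode marked graphs in lattices.
This is the strategy by which Gelander and Levit \cite{GL} count
hyperbolic manifolds. The upper bounds are proved in Section
\ref{sec:upper}. The exponential one rests on a normal form that
extends the one in \cite{CKZ}.

\section{Preliminaries}

\subsection{The complex}
We recall some facts from \cite[Section 4]{F}. Write $X=X_{m,n}$. If
$k=1$ then $\Aut(X)$ is discrete, so every lattice has finite index
and Theorems \ref{main2} and \ref{main3} hold. \emph{From now on $k>1$.}

The complex $X$ projects to the directed tree $T$ with $m$ incoming and
$n$ outgoing edges at each vertex. Over a vertex lies a \emph{line} of
horizontal edges. Over an edge lies a \emph{strip}, a bi-infinite row
of $2$--cells separated by vertical edges. Each $2$--cell has $b$
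edges on the initial line and $a$ edges on the terminal line. Identify
the vertices of a line with $\Z$. The vertical edges of an outgoing
strip meet it in a coset of $b\Z$. Each coset is used by exactly $k$
outgoing strips, which we call a \emph{bundle}. In the same way the
incoming strips form one bundle of size $k$ for each coset of $a\Z$.
These rules determine $X$.

Automorphisms of $X$ act on $T$, preserving directions if $m\ne n$.
Orient the lines compatibly, and let $\Aut^+(X)$ be the index $2$
subgroup preserving these orientations. A subgroup $\Gamma<\Aut(X)$
with finite cell stabilizers is a lattice if and only if
$\sum 1/|\Gamma_x|<\infty$, where $x$ represents the orbits of vertices
of $X$. It is uniform if and only if there are finitely many orbits
\cite[Proposition 2.1]{F}.

\subsection{Graphs of groups}
Let $\Gamma<\Aut^+(X)$ be a uniform lattice acting on $T$ without
inversions. For a vertex or edge $\sigma$ of $T$, the stabilizer
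$\Gamma_\sigma$ translates the line or strip over $\sigma$. Measuring
translation in horizontal edges or in $2$--cells, respectively, gives
a homomorphism $\tau_\sigma\colon\Gamma_\sigma\to\Z$. It has finite
kernel $F_\sigma$ and image $\ell(\sigma)\Z$ with $\ell(\sigma)\ge1$.
If $e$ goes from $v$ to $w$ then
\begin{equation}\label{tau}
\tau_v=b\tau_e\quad\text{and}\quad\tau_w=a\tau_e\quad\text{on }\Gamma_e.
\end{equation}
The following converse extends the construction in
\cite[Theorem 4.7]{F} to groups with torsion.

\begin{lemma}\label{realize}
Let $\Gamma$ be the fundamental group of a graph of groups over a
connected directed graph $A$. Suppose given homomorphisms
$\tau_\sigma\colon\Gamma_\sigma\to\Z$ satisfying \eqref{tau}, with
finite kernels $F_\sigma$, at least one of them trivial, and non-zero
images $\ell(\sigma)\Z$. Call $\mu(\sigma)=\ell(\sigma)/|F_\sigma|$
the mass of $\sigma$. Assume that
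\begin{itemize}
\item[(B)] at each vertex $v$ the outgoing edges can be divided into
$g=\gcd(b,\ell(v))$ classes, each of total mass $k\mu(v)/g$, and
likewise for the incoming edges with $a$ in place of $b$.
\end{itemize}
If $\sum_v\mu(v)<\infty$ then $\Gamma$ is a lattice in $\Aut(X)$ with
$\Gamma\bs T=A$ and with the given maps $\tau_\sigma$. It is uniform
if and only if $A$ is finite.
\end{lemma}

\begin{proof}
Take lines $\Gamma\times_{\Gamma_v}\R$ and strips
$\Gamma\times_{\Gamma_e}(\R\times[0,1])$, where $\Gamma_\sigma$
translates by $\tau_\sigma$. If $e$ is in the $i$th outgoing class at
$v$, attach its strip by $(t,0)\mapsto i+bt$. Attach the other side
similarly. By \eqref{tau} this is equivariant. There are
$[\Gamma_v:\Gamma_e]=b\mu(e)/\mu(v)$ strips over $e$ leaving a line over
$v$, spread evenly among the $b/g$ cosets of $b\Z$ in $i+g\Z$. By (B),
every coset receives $k$ strips in all. The same holds for incoming
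strips, so the complex is $X$. The kernel of the action lies in every
$F_\sigma$ and is therefore trivial. Finally, $v$ accounts for
$\ell(v)$ orbits of vertices of $X$, with stabilizers of order $|F_v|$.
\end{proof}

We use two standard facts about finite quotients. Write $\sim$ for
conjugacy of group elements.

\begin{lemma}\label{finite}
Let $\Gamma$ be the fundamental group of a finite graph of groups.
\begin{enumerate}
\item Let $K_\sigma\lhd\Gamma_\sigma$ have finite index, with
$K_e=K_v\cap\Gamma_e$ at each end $v$ of each edge $e$. Then some
finite index $H\lhd\Gamma$ has $H\cap\Gamma_\sigma=K_\sigma$ for all
$\sigma$.
\item If $x^i\sim x^j$ and $\nu_q(i)<\nu_q(j)$, then the order $o$ of
$x$ in any finite quotient satisfies $\nu_q(o)\le\nu_q(i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), $\Gamma$ maps onto the fundamental group of a graph of finite
groups $\Gamma_\sigma/K_\sigma$, which is virtually free
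\cite[II.2.6]{Serre}. Pull back a free normal subgroup of finite index.
For (2), compare the orders of $x^i$ and $x^j$.
\end{proof}

\subsection{Weighted graphs}
Let $m\ne n$. A \emph{weighted graph} is a finite connected directed
graph $A$ with positive integer \emph{lengths} $\ell(\sigma)$, such
that (B) holds with $\mu=\ell$ and, for each edge $e$ from $v$ to $w$,
the \emph{labels}
\[ b\,\ell(e)/\ell(v)\ \text{ at } v,\qquad a\,\ell(e)/\ell(w)\ \text{ at } w \]
are integers. Taking $\Gamma_\sigma=\ell(\sigma)\Z$ in Lemma
\ref{realize} gives a torsion-free lattice with $\sum_v\ell(v)$ orbits
of vertices. Conversely, every torsion-free lattice in $\Aut^+(X)$ has
a weighted graph as its quotient, and this graph is strongly connected
\cite[Proposition 4.6]{F}.

We build weighted graphs out of pieces with loose half-edges, by
joining outgoing half-edges to incoming ones of the same length. An
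edge or half-edge of length $1$ is called \emph{unit}.

The lattice is a generalized Baumslag--Solitar (GBS) group: all
$\Gamma_\sigma$ are infinite cyclic, and the inclusions are
multiplication by the labels. For an infinite cyclic group $U$, write
$U^d$ for its subgroup of index $d$. Then $\Gamma_v^d$ fixes an edge at
$v$ if and only if the label of that edge at $v$ divides $d$. We use
the collapse, expansion and slide moves of \cite[Section 3.7]{F}.

\section{Lattices with torsion}\label{sec:torsion}

\begin{proposition}\label{tame}
If \eqref{star} fails, then all uniform lattices are virtually
torsion-free and are commensurable up to conjugacy.
\end{proposition}

\begin{proof}
We may assume that the lattice $\Gamma$ lies in $\Aut^+(X)$ and acts on
$T$ without inversions. The center of $\Gamma_\sigma$ has finite index.
Let $t(\sigma)>0$ generate its image under $\tau_\sigma$.

\emph{Step 1: all $|F_\sigma|$ and $t(\sigma)$ are prime to $ab$.}
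There is nothing to prove if $m=n$, so let $m\ne n$. Call an integer
\emph{small} if its prime factors are at most $k$. Small integers are
prime to $ab$. An element of $F_v$ of prime order greater than $k$
would fix every strip in every bundle at $v$, hence the neighboring
lines pointwise, and so on throughout $X$. Thus every $|F_\sigma|$ is
small.

Let $v$ be an endpoint of an edge $e$ of $T$. Put $c=b$ if $v$ is
initial and $c=a$ if $v$ is terminal. We claim that for some small $u$,
\begin{equation}\label{central}
t(e)\ \big|\ u\,t(v)/\gcd(c,t(v))\qquad\text{and}\qquad
t(v)\ \big|\ u\,c\,t(e).
\end{equation}
Let $x$ be central in $\Gamma_v$ with $\tau_v(x)=t(v)$. Then
$x^{c/\gcd(c,t(v))}$ preserves the bundle of $e$, so its $k!$-th power
is a central element of $\Gamma_e$. This gives the first statement.

Next let $y$ be central in $\Gamma_e$ with $\tau_e(y)=t(e)$. As
$[F_v:F_e]\le k$, conjugation by $y_1=y^{k!}$ preserves each coset
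$fF_e$ in $F_v$. If $y_1fy_1^{-1}=ff'$ with $f'\in F_e$, then
$y_1^jfy_1^{-j}=f(f')^j$. Hence $y_2=y_1^{|F_e|}$ centralizes $F_v$.
Conjugation by $y_2$ preserves each coset of $F_v$ in $\Gamma_v$, so
the same computation shows that $y_2^{|F_v|}$ is central in $\Gamma_v$.
This proves \eqref{central}.

If $q\mid b$ is prime and $e$ goes from $v$ to $w$, then
\eqref{central} gives
\[ \nu_q(t(w))\le\nu_q(t(e))\le\max\{0,\nu_q(t(v))-1\}. \]
Choosing $w$ with $\nu_q(t(w))$ maximal shows that all these
valuations vanish. For $q\mid a$, reverse the directions.

\emph{Step 2: a torsion-free subgroup.} Work in the finite quotient
graph of groups. Choose central elements $y_\sigma\in\Gamma_\sigma$
with $\tau_\sigma(y_\sigma)$ equal to the least common multiple of all
the values of $t$. Put $z_\sigma=y_\sigma^d$, where $d=\prod_v|F_v|$.
Then $L=\tau_\sigma(z_\sigma)$ is independent of $\sigma$ and prime to
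$ab$.

If $e$ goes from $v$ to $w$, then $y_e$ and the central element $y_v^b$
differ by an element of $F_v$. So $z_e=z_v^b$, and similarly
$z_e=z_w^a$. If $z_v^j\in\Gamma_e$ then $b\mid jL$, so $b\mid j$, and
similarly at $w$. Lemma \ref{finite}(1) now gives a finite index normal
subgroup $H$ with $H_\sigma=\langle z_\sigma\rangle$. It is
torsion-free.

\emph{Step 3: commensurability.} One can now quote \cite{V}, but there
is a short direct argument. The element $z_v$ permutes the $b$ outgoing
bundles cyclically, and its orbits on outgoing strips have size $b$.
The same holds for incoming strips with $a$. So $H\bs T$ has $k$
incoming and $k$ outgoing edges at each vertex. (If $m=n$, it is a
$2k$--regular graph, and we direct it along an Euler circuit.) By
K\H{o}nig's edge-coloring theorem, its edges have a $k$--coloring with
one incoming and one outgoing edge of each color at each vertex. Thus
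$H$ preserves a coloring of the directed strips in which each bundle
uses each color once.

Any two such colorings differ by an element of $\Aut^+(X)$, built
outward from one line by matching colors. The stabilizer $\Lambda$ of a
fixed coloring in $\Aut^+(X)$ acts freely on the vertices. So $H$ is
conjugate to a subgroup of $\Lambda$, which has finite index because
$H$ is cocompact.
\end{proof}

\begin{proposition}\label{nonvtf}
If \eqref{star} holds then some uniform lattice is not virtually
torsion-free.
\end{proposition}

\begin{proof}
By symmetry assume $p\mid b$. Take two vertices $v,w$ with groups
$\langle x\rangle\times\langle f\rangle$ and
$\langle y\rangle\times\langle f'\rangle$, both $\Z\times\Z/p$. Add
\begin{itemize}
\item $k-1$ edges from $v$ to $w$ identifying $x^b$ with $y^a$ and $f$ with $f'$;
\item one edge from $v$ to $w$ identifying $x^b$ with $y^af'$ and $f$ with $f'$;
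\item $k-p$ edges from $w$ to $v$ identifying $y^b$ with $x^a$ and $f'$ with $f$;
\item one edge from $w$ to $v$, with group $\Z$, identifying $y^b$ with $x^a$.
\end{itemize}
Let each $\tau_\sigma$ be the projection to $\Z$. The last edge has
mass $1$ and all other masses are $1/p$, so Lemma \ref{realize} gives a
uniform lattice. In it, $y^{a^2}\sim x^{ab}\sim y^{b^2}$. Hence $y$ has
order prime to $p$ in any finite quotient, and so does $y^af'\sim y^a$.
As $f'$ has order $p$ and commutes with $y$, it dies in every finite
quotient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $G_i=\Z\times(\Z/k)^i$, with $\tau$ the first projection. Take
vertices $u_i,w_i$ with group $G_i$ for $i\ge0$. For each $i$ add an
edge from $u_i$ to $u_{i+1}$, an edge from $w_{i+1}$ to $w_i$, and
$k-1$ edges from $u_i$ to $w_i$, all with group $G_i$. Add $k$ edges
from $w_0$ to $u_0$ with group $G_0$. The edge maps are the standard
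inclusions on the finite factors, and multiplication by $b$ or $a$ on
$\Z$. The mass of $G_i$ is $k^{-i}$, so Lemma \ref{realize} gives a
non-uniform lattice. Each of its finite index subgroups has finite
subgroups of unbounded order. Hence it is not abstractly commensurable
with $BS(m,n)$.
\end{proof}

\section{Commensurability invariants}\label{sec:inv}

From here on $m\ne n$ and all lattices are torsion-free.

\subsection{Size and excess}
Let $\Gamma$ be a non-elementary GBS group with a finite labeled graph
$A$ and Bass--Serre tree $T$; our lattices are such groups. A subgroup
is \emph{elliptic} if it fixes a vertex. This property depends only on
$\Gamma$, and any two such trees are related by collapses and
expansions (\cite{Fdef}; see \cite[Sections 3.3 and 3.7]{F}).

Fix a vertex stabilizer $U_0$. The \emph{size} of a non-trivial
elliptic subgroup $U$ is
\[ \size U=[U_0:U_0\cap U]\,/\,[U:U_0\cap U]. \]
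Thus $\size{U^d}=d\size U$, and a change of $U_0$ rescales all sizes by
a constant. Conjugation by $g$ multiplies all sizes by one number, the
\emph{modulus} of $g$. Let $\Gamma^0$ be the kernel of the modulus and
put $\widetilde A=\Gamma^0\bs T$. Give each cell of $T$ or
$\widetilde A$ the size of its stabilizer. For a weighted graph with
$a=1$, let $h$ be a function on the vertices of $T$ that increases by
$1$ along each edge. Up to a constant factor,
\begin{equation}\label{sizes}
\size w=\ell(w)b^{h(w)},\qquad \size e=\ell(e)b^{h(w)}\quad
\text{if $e$ ends at $w$}.
\end{equation}

The \emph{excess} $\xi_\Gamma(U)$ is the number of edges of $A$ whose
group is conjugate to $U$, minus the number of such vertices. A
collapse deletes an edge and a vertex having the same group, and keeps
the other groups. So $\xi_\Gamma$ depends only on $\Gamma$.

The \emph{spectrum} $f_\Gamma(z)$ is the number of edges of size $z$ in
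$\widetilde A$ minus the number of vertices of size $z$. It is the sum
of $\xi_\Gamma$ over the conjugacy classes having a member of size $z$.
So it depends only on $\Gamma$, up to rescaling $z$.

\subsection{Unramified graphs}
Call a positive integer \emph{smooth} if it divides a power of $ab$. A
weighted graph is \emph{unramified} if its lengths are smooth and its
vertex groups have order prime to $ab$ in every finite quotient. This
plays the role of the absence of plateaus in Levitt's work \cite{L}.
Call a directed cycle \emph{tight} if all its terminal labels equal $a$.

\begin{lemma}\label{unram}
Let $A$ be a weighted graph whose lengths divide a power of $b$.
Suppose that for each prime $q\mid ab$, each vertex is joined to a tight
cycle by a path, not necessarily directed, that always departs along a
label prime to $q$. Then $A$ is unramified. Such paths exist if all
terminal labels in $A$ equal $a$.
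\end{lemma}

\begin{proof}
On a tight cycle with $t$ edges the terminal labels have product $a^t$,
and so the initial labels have product $b^t$. A generator $x$ of a
vertex group on it therefore satisfies $x^{a^t}\sim x^{b^t}$. By Lemma
\ref{finite}(2) its order in finite quotients is prime to $q$. This
property passes back along the given paths. For the last statement,
follow edges backward if $q\mid b$ and forward if $q\mid a$.
\end{proof}

\begin{lemma}\label{constant}
Let $\Gamma$ have an unramified weighted graph and let $H<\Gamma$ have
finite index. Then there is an integer $L$ prime to $ab$ with
$H_\sigma=\Gamma_\sigma^L$ for every cell $\sigma$ of $T$.
\end{lemma}

\begin{proof}
The index $[\Gamma_v:H_v]$ is prime to $ab$, hence to the label
$[\Gamma_v:\Gamma_e]$ of any edge $e$ at $v$. Since
$H_e=H_v\cap\Gamma_e$, we get $[\Gamma_e:H_e]=[\Gamma_v:H_v]$.
\end{proof}

When all labels are smooth, let $\cE(\Gamma)$ be the set of subgroups
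of smooth index in vertex stabilizers. Suppose $\xi_\Gamma(U)\ne0$ for
some $U$. Then $\cE(\Gamma)$ depends only on $\Gamma$, since it consists
of the elliptic subgroups $V$ for which $\size V/\size U$ is a ratio of
smooth numbers.

\begin{theorem}\label{invariant}
Let $\Gamma_1,\Gamma_2$ be abstractly commensurable lattices with
unramified weighted graphs.
\begin{enumerate}
\item There are $c,u>0$ with $f_{\Gamma_2}(z)=c\,f_{\Gamma_1}(uz)$ for all $z$.
\item If neither excess function is identically zero, there is a
bijection $\cE(\Gamma_1)\to\cE(\Gamma_2)$ that preserves inclusions in
both directions, their indices, and the sign of the excess.
\end{enumerate}
\end{theorem}

\begin{proof}
The objects involved are isomorphism invariants. So it suffices to
compare $\Gamma=\Gamma_i$ with a finite index subgroup $H$. Let $L$ be
as in Lemma \ref{constant}.

The groups $H_v$ and $\Gamma_v$ have the same orbits on the edges at
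$v$. Hence $H^0\bs T\to\Gamma^0\bs T$ is a finite covering of connected
graphs. It changes sizes by a constant factor, which gives (1).

For $U\in\cE(\Gamma)$ we have $U\cap H=U^L$. The orbits of $U$ in $T$
have smooth cardinality, so $U$ and $U^L$ fix the same cells. Suppose
$U^L\le V^L$ with $U,V\in\cE(\Gamma)$. Then $U$ fixes any vertex fixed
by $V$, so both lie in one cyclic group, and $U\le V$. It follows that
$U\mapsto U^L$ is an $H$--equivariant bijection $\cE(\Gamma)\to\cE(H)$
preserving inclusions and indices.

Let $\Sigma$ be the set of cells of $T$ whose $\Gamma$--stabilizer is
exactly $U$, or equivalently whose $H$--stabilizer is exactly $U^L$.
Let $R$ be the normalizer of $U$ in $\Gamma$, so that $R\cap H$ is the
normalizer of $U^L$ in $H$. Then $\xi_\Gamma(U)$ and $\xi_H(U^L)$ are
the signed numbers of orbits of $R$ and $R\cap H$ in $\Sigma$. As $R/U$
acts freely on $\Sigma$,
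\[ \xi_H(U^L)=[R:U(R\cap H)]\;\xi_\Gamma(U). \qedhere\]
\end{proof}

A \emph{node} of $\Gamma$ is a subgroup that is maximal among those of
positive excess. The bijection in Theorem \ref{invariant}(2) preserves
nodes.

\begin{lemma}\label{nodes}
Suppose that at each vertex of $A$ the label $1$ occurs either never or
at least three times. Then the subgroups of positive excess are exactly
the edge stabilizers. A node that fixes a vertex $v$ is the stabilizer
of an edge at $v$.
\end{lemma}

\begin{proof}
A subgroup of positive excess is clearly an edge stabilizer. Let $U$ be
an edge stabilizer. If $U$ fixes $v$, then it fixes an edge at $v$,
because its fixed set is connected. In particular, if $U=\Gamma_v$ then
the label $1$ occurs at $v$. Suppose $E$ edges and $V$ vertices of $A$
have group conjugate to $U$. Then $E\ge1$ and $2E\ge3V$, so $E>V$. The
last statement now follows from maximality.
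\end{proof}

\section{The main examples}\label{sec:main}

In this section and the next, \eqref{star} holds. Exchanging $m$ and
$n$ if necessary, fix a prime $p\le k$ dividing $b$.

\subsection{Wires}
A \emph{plain layer} consists of $k$ vertices of length $1$. A
\emph{marked layer} consists of one \emph{marked vertex} of length $p$
and $k-p$ vertices of length $1$. Given two layers, not both marked, we
join the first to the second by
\begin{itemize}
\item one unit edge from each unmarked vertex to each unmarked vertex;
\item one edge of length $p$ from each vertex to the marked vertex, if
the second layer is marked;
\item $p$ unit edges from the marked vertex to each vertex, if the first
layer is marked.
\end{itemize}
The initial labels are $b$, $pb$ and $b/p$ respectively, and all
terminal labels are $a$. Condition (B) holds; at a marked vertex, the
$kp$ outgoing edges form $p$ classes of $k$ edges. Marked vertices are
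modeled on the subgroup $H_2$ of \cite[Section 6]{F}.

A \emph{wire} is a finite sequence of layers joined in this way, with
plain layers at both ends. Each vertex of the first layer has $k$ loose
incoming unit half-edges, and each vertex of the last has $k$ loose
outgoing ones. By Lemma \ref{unram}, any weighted graph assembled from
wires and vertices of length $1$ by unit edges is unramified.

\begin{proposition}\label{explower}
If $a=1$ then $\log\cA(N)\ge cN$ for some $c>0$ and all large $N$.
\end{proposition}

\begin{proof}
Let $d$ be even. Join layers indexed by $h\in\Z/d$ in a cycle, with an
arbitrary subset of the layers $1,3,\dots,d-3$ marked. This gives
$2^{d/2-1}$ lattices with $kd$ orbits of vertices. Put $\epsilon_h=1$
if layer $h$ is marked and $\epsilon_h=0$ otherwise.

The graph $\widetilde A$ is the corresponding periodic sequence of
layers. By \eqref{sizes}, layer $h\in\Z$ and its incoming edges
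contribute $(k-1)(k-p\epsilon_h)$ to $f(b^h)$ and $(k-1)\epsilon_h$ to
$f(pb^h)$. So $\epsilon_h=1$ if and only if $f(b^h)<k(k-1)$, and $f$
determines the subset. Also $f(1)=k(k-1)$.

Fix one of these lattices, with spectrum $f$. Any other that is
commensurable with it has spectrum $cf(uz)$, where $cf(u)=k(k-1)$. Thus
$u$ lies in the support of $f$ and determines $c$. The function $f$ is
invariant under $z\mapsto b^dz$, and its support consists of at most
$2d$ orbits. So each class contains at most $2d$ of our lattices.
\end{proof}

\subsection{Classes up to conjugacy}

\begin{proposition}\label{conjlower}
$\log\cC(N)\ge(k-1-o(1))N\log N$.
\end{proposition}

\begin{proof}
For large $N$ put
\[ J=2\lceil\log_2N\rceil+1,\quad t=\lfloor(\log N)^2\rfloor,\quad
d=J+t+1,\quad w=\lfloor N/(k^2d)\rfloor\ge3. \]
Take $kw$ wires with $J$ layers each, indexed by $g\in\Z/kw$. In wire
$g$, layer $2i$ is marked if and only if the $i$th binary digit of
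$g\in\{0,\dots,kw-1\}$ is $1$. Take also sets $Y_0,\dots,Y_t$ of
vertices of length $1$, each indexed by
$I=\Z/k\times\Z/k\times\{1,\dots,w\}$. Add unit edges as follows.
\begin{itemize}
\item Fix a bijection of $Y_0$ with $\Z/kw\times\{1,\dots,k\}$. The
vertex $(g,j)$ receives $k-1$ edges from the end of wire $g$ and one
from the end of wire $g+j$.
\item For $1\le h\le t$, the vertex $(j,j',x)$ of $Y_h$ receives edges
from the vertices $(0,j,x)$ and $(i,j',\pi_{h,i,j,j'}(x))$, $1\le i<k$,
of $Y_{h-1}$. Here the $\pi_{h,i,j,j'}$ are arbitrary permutations of
$\{1,\dots,w\}$.
\item Each vertex of $Y_t$ sends $k$ edges to the beginnings of the
wires, in some fixed way.
\end{itemize}
The result is an unramified weighted graph with
$\sum_v\ell(v)=dk^2w\le N$. Its vertices lie in $d$ cyclically ordered
levels, and each edge goes from one level to the next.

Suppose that two of these lattices are commensurable up to conjugacy.
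By Lemma \ref{constant}, a finite index subgroup has $p\mid\ell(v)$
exactly at the lifts of marked vertices. So there is an isomorphism of
the two directed trees preserving marked vertices. It shifts levels by
a constant in $\Z/d$.

Suppose the shift is $0$. A vertex over the end of a wire determines
the index of that wire, through the lengths less than $J$ of the
directed paths reaching it from marked vertices. The sets $\{g,g+j\}$
are distinct, so the isomorphism preserves the index in $I$ of every
vertex over $Y_0$. If it preserves indices over $Y_{h-1}$, then it does
so over $Y_h$, because the incoming neighbors of a vertex determine
$(j,j',x)$. They also determine the values $\pi_{h,i,j,j'}(x)$. So the
two families of permutations agree.

Hence a class contains at most $d$ of the $(w!)^{tk^2(k-1)}$ lattices.
Finally, $tk^2\log w!\sim N\log N$.
\end{proof}

\section{Factorially many abstract classes}\label{sec:further}

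Slide moves erase most of the information used in Proposition
\ref{conjlower}. We now store a matching in the pattern of nodes
instead.

\subsection{Encoding a matching}
Let $\pi$ be a perfect matching of $\{1,\dots,2M\}$. Define a graph
$D_\pi$ as follows. Start with vertices $x_0,\dots,x_{2M}$. For each
$i\ge1$ add a \emph{red} vertex adjacent to $x_{i-1}$ and $x_i$. For
each pair $\{i,j\}\in\pi$ add a vertex adjacent to $x_i$ and $x_j$.
Finally attach a path $x_0,y,y'$. The graph $D_\pi$ is connected and
bipartite, with valence at most $3$. An \emph{enlargement} of $D_\pi$
is $D_\pi$ itself, or the result of attaching a pendant edge or a
triangle at each red vertex, with no new red vertices.

A non-empty graph with some red vertices \emph{weakly covers} another
if there is a graph map under which the red vertices are the preimage
of the red vertices, and the neighbors of each vertex map onto the
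neighbors of its image (compare \cite{BN}).

\begin{lemma}\label{decode}
A graph weakly covers an enlargement of $D_\pi$ for at most one $\pi$.
\end{lemma}

\begin{proof}
Let $\delta$ be the distance to the set of red vertices. Let $\rho(z)$
be the least length of a path to $z$ that starts where $\delta=3$ and
has $\delta\le1$ from its third vertex on. Paths lift through a weak
covering, from either end. So the map is onto and preserves $\delta$
and $\rho$. In an enlargement of $D_\pi$ we have $\delta=3$ only at
$y'$, and $\rho(x_i)=2i+2$. Distinct $i,j\ge1$ are therefore matched if
and only if some vertex with $\delta=2$ has neighbors with $\rho=2i+2$
and $\rho=2j+2$.
\end{proof}

Fix distinct smooth numbers $r,s$. Let $\cG(\Gamma)$ be the graph with
an edge $\{V^r,V^s\}$ for each $V\in\cE(\Gamma)$ such that $V^r$ and
$V^s$ are both nodes. Its vertices are the endpoints of these edges.

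In each case below we construct lattices $\Gamma_\pi$ with unramified
weighted graphs and $O(M)$ orbits of vertices. We define red vertices
of $\cG(\Gamma_\pi)$ using only inclusions, indices and the sign of the
excess. We then show that $\cG(\Gamma_\pi)$ weakly covers an
enlargement of $D_\pi$. By Theorem \ref{invariant}(2) and Lemma
\ref{decode}, the $\Gamma_\pi$ are pairwise incommensurable. There are
at least $M!$ matchings, so $\log\cA(N)\ge cN\log N$ for some $c>0$ and
all large $N$.

\subsection{The case $a,b>1$}

\begin{proposition}\label{fact1}
If $a,b>1$ then $\log\cA(N)\ge cN\log N$ for all large $N$.
\end{proposition}

\begin{proof}
For each ordered pair $(z,z')$ of adjacent vertices of $D_\pi$ take a
vertex of length $1$. Assign its $k$ incoming unit half-edges to $z$
and its $k$ outgoing ones to $z'$. For each red $z$ take a wire with
three layers, the middle one marked, and assign all its loose
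half-edges to $z$.

Consider the equivalence relation on unit edges generated by having
the same initial vertex, or the same terminal vertex. For each $z$,
equally many vertices have their outgoing and their incoming half-edges
assigned to $z$. As $k\ge2$, we can join these half-edges so that the
resulting edges form one class. This defines $\Gamma=\Gamma_\pi$. The
label $1$ can occur only at marked vertices, and then occurs $kp$
times, so Lemma \ref{nodes} applies.

Let $D$ be the graph whose vertices are the classes of unit edges. Two
classes are adjacent if one enters and the other leaves some vertex of
length $1$. Each wire contributes two new classes if $k>p$ and one if
$k=p$, and $D$ is an enlargement of $D_\pi$.

The labels at an unmarked vertex are among $a,b,pb$, and those at a
marked vertex are $a,b/p$. As $a,b>1$ are coprime, the label of a unit
edge at a vertex is divisible by no different label there. Let $U$ be
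the stabilizer of a unit edge of $T$. It follows that every edge fixed
by $U$ is a unit edge over the same class, with stabilizer $U$. So $U$
is a node and determines its class. Every edge in that class has a lift
with stabilizer $U$.

Take $(r,s)=(a,b)$. Suppose $V=\Gamma_v^d$ and $V^a$ is a node. By
Lemma \ref{nodes}, $da$ is a label at $v$, so $d=1$. Then $V^b$ is a
node if and only if $b$ is a label at $v$, that is, $v$ is unmarked and
has an outgoing unit edge. Thus $\cG(\Gamma)$ maps to $D$, taking
neighbors onto neighbors.

Call a vertex $U$ of $\cG(\Gamma)$ red if $U=V^a$ for some
$V\in\cE(\Gamma)$ with $\xi(V^{pb})>0$. If $U=V^a$ then $V=\Gamma_v$,
where $v$ is unmarked and its incoming edges have stabilizer $U$. It
remains to show that $V^{pb}$ is an edge stabilizer exactly when $v$
lies over the first layer of a wire. It certainly is one in that case.
Otherwise $V^b$ is a node, so $V^{pb}$ is not the stabilizer of a unit
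edge.

Let $W$ be the stabilizer of an edge of length $p$. Consider the
component of the preimage of its wire that contains this edge. At the
unmarked vertices there that $W$ fixes, its index is $pb$, $pa$ or
$pa^2/b$, in the first, second or third layer respectively. Since
$a\nmid pb$ and $b^2\nmid pa^2$, the group $W$ fixes no edge leaving the
component. Since $pb\notin\{pa,pa^2/b\}$, we can have $W=\Gamma_v^{pb}$
with $v$ unmarked only over the first layer.
\end{proof}

\subsection{The case $a=1$}
Let $S$ be as in Theorem \ref{main1}.

\begin{proposition}\label{fact2}
If $a=1$, $b$ is not a prime power, and $k$ is a sum of elements of
$S$, then $\log\cA(N)\ge cN\log N$ for all large $N$.
\end{proposition}

\begin{proof}
Choosing $p$ anew, we are in one of two cases.
\begin{itemize}
\item[(I)] Some $p\in S$ divides $k$. Put $Q=\{p\}$.
\item[(II)] $S$ contains primes $p<q$. Put $Q=\{p,q\}$. As
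$k\ge q^2>pq$, we can write $k=\alpha p+\gamma q$ with
$\alpha,\gamma\ge1$.
\end{itemize}
In both cases $k\ge4$. Write $b=Pb'$, where $P$ is a product of primes
in $Q$ and $b'$ is prime to them. In case (I), $b'>1$. Put
$(r,s)=(p,b')$ in case (I) and $(r,s)=(p,q)$ in case (II).

All lengths will be products of primes in $Q$. Consider a vertex of
length $d$, and let $g=\gcd(b,d)$. The following patterns of half-edges
satisfy (B).
\begin{itemize}
\item \emph{Standard output}: $kg$ half-edges of length $d/g$, with label $b/g$.
\item \emph{Simple input}: $k$ half-edges of length $d$, with label $1$.
\item \emph{Split input}: in case (I), $k/p$ half-edges of length $pd$;
in case (II), $\alpha$ of length $pd$ and $\gamma$ of length $qd$. The
labels are $p$ and $q$.
\end{itemize}

\emph{Step 1: the core.} We use three kinds of vertices, all with
standard output.
\[
\begin{array}{l|l|l}
 & \text{case (I)} & \text{case (II)}\\ \hline
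\text{connector} & \text{length $P^2$, split input} & \text{length $1$, split input}\\
\text{$r$--cap} & \text{length $pP^3$, split input} & \text{length $pP$, split input}\\
\text{$s$--cap} & \text{length $P$, simple input} & \text{length $qP$, split input}
\end{array}
\]
The half-edges labeled $r$ at a connector can be joined to the output
of an $r$--cap. Those labeled $s$ can be joined to the input of an
$s$--cap in case (I), and to its output in case (II). Call the edges
formed in this way \emph{core edges}. The labels present at a
connector, an $r$--cap and an $s$--cap are as follows, with those of
core edges underlined:
\begin{equation}\label{corelabels}
\text{(I)}\ \ \{\underline p,\underline{b'}\},\ \{p,\underline{b'}\},\
\{\underline1,b'\};\qquad
\text{(II)}\ \ \{\underline p,\underline q,b\},\
\{p,q,\underline{b'}\},\ \{p,q,\underline{b'}\}.
\end{equation}
No underlined label is divisible by another label at its vertex.

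Call the side of the bipartition of $D_\pi$ containing the red vertices
the $r$--side, and the other the $s$--side. Let $K$ be a sufficiently
divisible constant. For each edge of $D_\pi$ take a \emph{batch} of $K$
connectors. Assign their half-edges labeled $r$ and $s$ to the
endpoints on the respective sides. For each red vertex take one
\emph{extra} batch. Assign its half-edges labeled $r$ to that vertex,
and leave those labeled $s$ loose.

At each vertex $z$ of $D_\pi$, take exactly enough caps of the
appropriate kind to absorb the assigned half-edges. At most three
batches meet $z$, and a cap absorbs at least four half-edges. So we can
join every cap at $z$ to every batch meeting $z$. By the choice of $K$,
the number of loose half-edges of each length and direction that remain
is a multiple of $k$.

\emph{Step 2: closing up.} We add \emph{filling} vertices, all with
simple input. A \emph{$d$--drain} is a piece made of filling vertices,
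with $k$ distinguished incoming half-edges of length $d$ at one vertex,
and with all other loose half-edges unit. A single vertex is a
$1$--drain. For $d>1$, take a vertex of length $d$ with standard output
and attach $g$ copies of a $(d/g)$--drain. So $d$--drains exist for
every $d$.

A \emph{$d$--feeder} is a piece made of filling vertices, with $k$
distinguished outgoing half-edges of length $d$, and with all other
loose half-edges unit. A single vertex is a $1$--feeder. Given a
$d$--feeder and a product $c\le k$ of primes in $Q$, we obtain a
$(cd/g)$--feeder as follows. Take $k$ vertices of length $d$, each
supplied by a $d$--feeder. In the standard output of each, replace $c$
half-edges from one class of (B) by a single one of length $cd/g$.
Attach drains to the other $k(kg-c)$ half-edges.

Let $\beta=\nu_p(b)$. This operation leads from $1$ to $p^i$ for
$i\le\beta$. With $c=p^{\beta+1}\le k$ it leads from $p^i$ to $p^{i+1}$
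for $i\ge\beta$. The same applies to $q$ in case (II). If $t$ steps
with $c$ a power of $q$ lead from $1$ to $q^j$, the same steps lead
from $p^{i+t\beta}$ to $p^iq^j$. So $d$--feeders exist for every $d$.

Attach feeders to the loose incoming half-edges of the core. For each
set of $k$ loose outgoing ones of length $d$, take one $d$--feeder and
two $d$--drains. Join the $2k$ outgoing half-edges to the drains so
that each drain receives at least one from the feeder. Only unit
half-edges at filling vertices are now loose. Equally many are incoming
and outgoing, since the total incoming and outgoing lengths agree at
every vertex. Join them in pairs, and take a connected component
meeting the core. This is a weighted graph with $\sum_v\ell(v)=O(M)$.
Let $\Gamma=\Gamma_\pi$ be its lattice.

\emph{Step 3: the graph is unramified.} Every filling vertex receives
an edge with terminal label $1$ from a filling vertex. Following such
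edges backward leads to a tight cycle. Given a prime dividing $b$, we
must get from the core to the filling, departing along labels prime to
it. In case (I), go forward along labels $b'$ if the prime is $p$, and
backward along labels $1$ and $p$ otherwise. In case (II), go backward
along labels $p$ or along labels $q$. Lemma \ref{unram} applies.

\emph{Step 4: the nodes.} Where the label $1$ occurs, it occurs at
least $k$ times, so Lemma \ref{nodes} applies. By \eqref{corelabels},
the stabilizer $U$ of a core edge fixes only core edges assigned to the
same vertex of $D_\pi$, and they all have stabilizer $U$. So $U$ is a
node and determines that vertex. Any other edge has an endpoint in the
filling. Going backward from there in $T$ as in Step 3, the stabilizers
form an ascending chain, which is not eventually constant by
\eqref{sizes}. So the nodes are exactly the stabilizers of core edges.

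If $V=\Gamma_v^d$ and $V^r$ is a node, then $dp$ is an underlined label
at $v$. Hence $d=1$ and $v$ lies over a connector. In that case $V^s$
is a node unless the connector is in an extra batch. Call $U$ red if
$U=V^r$ for some $V\in\cE(\Gamma)$ such that $V^s$ is not a node. A
node is the common stabilizer of all the core edges at some lift of a
cap, and that cap is joined to every batch at its vertex of $D_\pi$.
Therefore $\cG(\Gamma)$ weakly covers $D_\pi$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

Both bounds use the fact that there are $e^{O(N)}$ trees with $O(N)$
edges and with decorations from a fixed finite set.

\subsection{Conjugacy classes}

\begin{proposition}\label{conjupper}
There are at most $e^{O(N)}N^{(k-1)N}$ conjugacy classes of
torsion-free lattices with at most $N$ orbits of vertices.
\end{proposition}

\begin{proof}
It suffices to count the quotient complexes with exactly $N$ vertices.
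Such a complex consists of $V$ circles, covered by lines, and $E$
annuli, covered by strips. A circle of length $\ell$ has at most
$k\gcd(b,\ell)$ outgoing and $k\gcd(a,\ell)$ incoming annuli. The two
greatest common divisors have product at most $\ell$, hence sum at most
$\ell+1$. So $2E\le k(N+V)$. As $k\ge2$ and $V\le N$, this gives
$E-V\le(k-1)N$.

Orient the circles. Choose one vertical edge in each annulus, and
decorate it with the two signed degrees of the attaching maps, which
are bounded. The circles and these edges determine the complex. No
information is lost by deleting one edge from each circle. What remains
is a connected decorated graph with $N$ vertices and $E-V+1$ edges
outside a spanning tree. There are $e^{O(N)}$ choices for the tree
together with the initial halves of those edges, and at most
$N^{E-V+1}$ choices for their terminal vertices.
\end{proof}

\subsection{A normal form}
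Now let $a=1$. A \emph{two-level graph} is a finite connected labeled
graph with positive smooth labels and all moduli in $\langle b\rangle$,
whose vertices are divided into \emph{inner} and \emph{outer} ones as
follows. Each inner vertex carries one loop, with labels $1$ and $b^i$
for some $i\ge1$. Every other edge joins an inner vertex to an outer
vertex.

Sizes of vertices are units of $\Z[1/b]$. The \emph{census} of a
two-level graph $A$ records, for each size and each multiset of labels,
the number of outer vertices of $\widetilde A$ having that size and
those labels. Here sizes may be rescaled by any fixed positive unit.

\begin{lemma}\label{census}
Two-level graphs with proportional censuses and with first Betti
numbers at least $2$ define abstractly commensurable groups.
\end{lemma}

\begin{proof}
Choose a power $B$ of $b$ that is a power of every loop label $b^i$ and
a multiple of every label at an outer vertex, in both graphs. Pass to
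the subgroups with modulus in $\langle B\rangle$. This replaces each
graph by a cyclic cover and does not change $\widetilde A$. The loops
lift to cycles, which collapse to loops with labels $1,B$.

Next we reduce to one inner vertex. If there are several, two have a
common outer neighbor. Let $x_1,x_2,y$ generate the three vertex
groups, with $y^{r_i}=x_i^{c_i}$, and let $tx_2t^{-1}=x_2^B$ be the
relation of the second loop. Put $x=x_2^{c_2}$. As $c_2$ is a unit of
$\Z[1/b]$, the group $\langle x_2,t\rangle\cong\Z[1/b]\rtimes\Z$ also
has the presentation $\langle x,t\mid txt^{-1}=x^B\rangle$. Every other
edge group at $x_2$ has smooth index in $\langle x^{r_1}\rangle$ after
conjugation by a high power of $t$. So we may replace $x_2$ by $x$ and
collapse the edge joining it to $y$.

The other edges formerly at $x_2$ now end at $y$ with labels divisible
by $r_1$. The loop has labels $r_2$ and $r_2B$, and $r_1\mid r_2B$.
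Slide those edges, and the end of the loop labeled $r_2B$, over to
$x_1$. The loop becomes an edge from $y$ to $x_1$ with label $r_2$ at
$y$, replacing the collapsed edge. We have removed an inner vertex
without changing the group, the census or the Betti number.

Suppose there is one inner vertex. Since the Betti number is at least
$2$, for each $j$ there is a connected cover of degree $j$ in which the
loop lifts to loops. It has the same moduli, so its census is $j$ times
as large. Taking such covers and reducing again, we may assume that the
two censuses are equal and that each graph has one inner vertex.

Each group is now a graph of groups with central vertex group
$\Z[1/b]\rtimes_B\Z$ and cyclic outer vertex groups. Choose coordinates
in which a positive unit $z\in\Z[1/b]$ generates a subgroup of size
$z$. An outer vertex has a size $z$, defined modulo $\langle B\rangle$.
An edge labeled $r$ at it is attached to an element $rzB^i$, and these
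elements are conjugate in the central vertex group for all $i$. So the
census determines the group.
\end{proof}

\begin{proposition}\label{expupper}
Let $a=1$. If $b$ is a prime power, or if $k$ is not a sum of elements
of $S$, then $\cA(N)\le e^{O(N)}$.
\end{proposition}

\begin{proof}
Doubling $N$, we may assume that the lattice $\Gamma$ lies in
$\Aut^+(X)$. Its weighted graph $A$ has at most $N$ vertices and $kN$
edges.

\emph{Step 1: a finite index subgroup.} Each vertex of $A$ lies on a
directed cycle. By Lemma \ref{finite}(2), for each prime $q\mid b$ the
numbers $\nu_q([\Gamma_v:H_v])$ are bounded as $H$ ranges over the
finite index normal subgroups. Intersecting finitely many, choose
$H_1$ maximizing all these numbers.

We next remove the primes not dividing $b$ from the labels (compare
\cite{V}). Let $L$ be the least common multiple of the prime-to-$b$
parts of the lengths of $H_1$. Apply Lemma \ref{finite}(1) to $\Gamma$
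with $K_\sigma=\tau_\sigma^{-1}(L\Z)$, and intersect the result with
$H_1$ to obtain $H\lhd\Gamma$. In the weighted graph $A'$ of $H$, every
length has prime-to-$b$ part $L$. So all labels are smooth.

If $A'$ has first Betti number $1$, it is a directed cycle and $H$ is
isomorphic to a finite index subgroup of $BS(m,n)$. We discard this one
class. In Steps 2 and 3 we convert $A'$ into a two-level graph with the
same Betti number.

\emph{Step 2: the case where $b$ is a power of a prime $q$.} Let $C$ be
a component of the subgraph consisting of all vertices and of the edges
with both labels $1$. Some edge outside $C$ has label $1$ at a vertex
of $C$. Otherwise Lemma \ref{finite}(1) would apply to $H$, with
$K_\sigma=H_\sigma^q$ on $C$ and $K_\sigma=H_\sigma$ elsewhere,
contradicting the choice of $H_1$.

Collapse a spanning tree in each $C$. At each vertex $v$ we can now
choose an edge $e(v)$ with label $1$ at $v$ and a label greater than
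$1$ at its other end. These edges are distinct. Each component of their
union contains one cycle, and collapses to a loop with labels $1$ and
$b^i$, $i\ge1$. Perform these collapses and subdivide every other edge.
We get a two-level graph whose outer vertices all have labels
$\{1,1\}$. Its census is the spectrum $f_H$, since each inner vertex
cancels with its loop.

\emph{Step 3: the case where $k$ is not a sum of elements of $S$.} The
incoming labels at a vertex $v$ of $A'$ have sum $k$. So some incoming
edge $e(v)$ has label prime to every element of $S$. We claim that this
label divides that of every outgoing edge $e'$ at $v$, that is,
\begin{equation}\label{divides}
\ell(e(v))\mid b\,\ell(e').
\end{equation}
At a prime not dividing $b$ the two sides have equal valuations. At a
prime in $S$, the left side has the valuation of $\ell(v)$, which
divides $b\,\ell(e')$.

Now let $q\mid b$ with $q\notin S$. Put $\beta=\nu_q(b)$, so that
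$k<q^{\beta+1}$. Suppose $e_1$ enters and $e_2$ leaves a vertex $w$.
Then $\ell(w)\mid\ell(e_1)$, and by (B) we have
$\ell(e_2)=c\,\ell(w)/\gcd(b,\ell(w))$ for an integer $c\le k$. Hence
\[ \nu_q(\ell(e_2))\le\max\{\beta,\nu_q(\ell(e_1))\}. \]
As $A'$ is strongly connected, $\max\{\beta,\nu_q(\ell(e))\}$ is the
same for all edges $e$. This proves \eqref{divides} at $q$.

By \eqref{divides} we can perform an expansion at each $v$. It creates
a vertex $v^\circ$ with group $H_{e(v)}$, joined to $v$, which takes
over the terminal end of $e(v)$ and the initial ends of all outgoing
edges. The edges between new vertices are exactly the $e(v)$, and these
now have terminal label $1$. Each component of their union collapses to
a loop with labels $1$ and $b^i$, $i\ge1$. We get a two-level graph
whose outer vertices are the vertices of $A'$, with their incoming
labels.

\emph{Step 4: counting.} In both cases the census is determined by the
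numbers of cells of $\widetilde{A'}$ with given dimension, size and
(for vertices) incoming labels. By Lemma \ref{census}, it suffices to
count these data up to a constant factor.

Put $o(\sigma)=[\Gamma_\sigma:H_\sigma]$. A cell $\sigma$ of
$\widetilde A$ is covered by $[\Gamma^0:H^0]/o(\sigma)$ cells of
$\widetilde{A'}$. Since $H$ is normal, these all have the same size and
labels. A generator of $\Gamma/\Gamma^0$ multiplies sizes by $b^d$,
where $1\le d\le N$, and preserves the other data. So we need only know
$d$ and the data over one lift to $\widetilde A$ of each cell of $A$.

Cut $A$ open into a tree, by detaching the terminal ends of the edges
outside a spanning tree, and lift this tree to $\widetilde A$. At each
incidence of an edge and a vertex, record the label for $\Gamma$ and
the label for $H$. At each vertex, record the incoming labels for $H$.
All labels are at most $n$, so there are $e^{O(N)}$ possibilities. The
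labels for $H$ determine the sizes, once a root is given size $1$. The
quotients of the two labels determine the numbers $o(\sigma)$ up to a
common factor. This completes the count.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Part (1) follows from Propositions \ref{conjlower} and
\ref{conjupper}. Since $\cA(N)\le\cC(N)$, part (2) follows from
Proposition \ref{fact1}, and the first case of (3) from Proposition
\ref{fact2}. The second case of (3) follows from Propositions
\ref{explower} and \ref{expupper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Proposition \ref{tame}, (1) implies (2) and (4), and clearly (2)
implies (3). If (1) fails, then (3) fails by Theorem \ref{main1} or by
\cite{V}, and (4) fails by Proposition \ref{nonvtf}.
\end{proof}

\section{Questions}

Theorem \ref{main1} gives the order of magnitude of $\log\cA(N)$, but
not its leading constant.

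\begin{question}
Does $\log\cA(N)/N$ converge in the exponential case, and does
$\log\cA(N)/(N\log N)$ converge in the factorial case? What are the
limits?
\end{question}

When \eqref{star} holds, Proposition \ref{nonvtf} produces
commensurability classes with no torsion-free member. Our upper bounds
say nothing about these.

\begin{question}
Can uniform lattices with torsion and with a bounded number of orbits
of vertices lie in infinitely many commensurability classes?
\end{question}

\end{document}
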